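# Freyd's theorem from the colon exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Freyd category of an additive category $\mathbf P$ is abelian if and only if $\mathbf P$ has weak kernels. We give a one-page, self-contained, constructive proof. It applies one lemma twice: the analogue of the exact sequence $0\to R/(I:f)\to R/I\to R/(I,f)\to0$ of commutative algebra.

## 1. Introduction

Let $\mathbf P$ be an additive category and $\mathcal A(\mathbf P)$ its Freyd category. Definitions are recalled in §2.

**Theorem 1** (Freyd [3]; constructive form by Posur [7, Theorem 3.5 and Corollary 3.16]).

1. *$\mathcal A(\mathbf P)$ is abelian if and only if $\mathbf P$ has weak kernels.*
2. *$\mathcal A(\mathbf P)$ is abelian with decidable equality of morphisms if and only if $\mathbf P$ has weak kernels and decidable lifts.*

As in [7], every existence statement is read as an algorithm. Thus "abelian" requires algorithms for kernels and cokernels with their universal properties, for lifts along monomorphisms, and for colifts along epimorphisms. No smallness is assumed, and part 1 assumes no decidability. Read classically, our argument proves the classical theorem.

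### Earlier proofs

- **Functor categories** ([3, Proposition 1.4]; concise versions are in Krause [5, §2] and [6, §4]). One identifies $\mathcal A(\mathbf P)$ with the category of finitely presented functors. One then shows that these are closed under kernels and cokernels in the abelian category of all additive functors.
- **Freyd's elementary proof** ([3, §3], summarized in [7, §3]). Each morphism is factored as a cokernel followed by a kernel. An auxiliary recognition theorem then shows that the category is abelian.
- **Exact completions.** Rosický and Vitale [10] derive Freyd's results from the theory of exact completions.
- **Posur's constructive proof** [7, §3], also presented in [8]. Cokernels, kernels, lifts and colifts are constructed and verified separately, the last three using weak pullbacks. A variant for a category of subquotients is in [9].

See [1] for a systematic study of Freyd categories.

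### What is new

The theorem is old, and the contribution is the proof. We attach a single short exact sequence to any two arrows of $\mathbf P$ with the same target. For each morphism of $\mathcal A(\mathbf P)$, both

$$\text{kernel}\to\text{source}\to\text{coimage}\qquad\text{and}\qquad\text{image}\to\text{target}\to\text{cokernel}$$

are instances of this sequence, and the coimage and the image are *the same object*. So all the axioms follow together. We need no functor category, no recognition theorem, and no separate construction of lifts and colifts. The proof occupies §§2–3 and relies on no cited result.

The ingredients have precedents. Factoring a morphism by enlarging the relations of its source is Freyd's idea. The colon sequence is standard for ideals, and Chase [2] characterized coherent rings by colon ideals. Our colon $b:f$ is what Posur calls a biased weak pullback in [9], where it serves to compute kernels.

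Section 4 lists the resulting algorithms, and §5 compares the proofs. Section 6 is a supplement: it replaces the main undecidability example of [7, §5] by a shorter one with a stronger conclusion.

## 2. Definitions and three rules

We say *arrow* for a morphism of $\mathbf P$ and reserve *morphism* for $\mathcal A(\mathbf P)$. Composition is written from left to right, so $xf$ means "first $x$, then $f$".

A *weak kernel* of an arrow $f$ is an arrow $k$ with $kf=0$ such that every $x$ with $xf=0$ has the form $vk$. For arrows with the same target, write

$$x\le b\quad\text{if}\quad x=\lambda b\ \text{ for some arrow }\lambda .$$

We call $\lambda$ a *witness*. The relation $\le$ is a preorder, and $x\le b$ implies $xf\le bf$. For fixed $b$, the arrows $x\le b$ are closed under sums, negatives and precomposition. We say that $\mathbf P$ has *decidable lifts* if $x\le b$ can be decided, with a witness in the affirmative case.

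The **Freyd category** $\mathcal A(\mathbf P)$ is defined as follows.

- Its objects are the arrows $a\colon R_A\to A$ of $\mathbf P$. Think of $a$ as "$A$ modulo $a$".
- A morphism from $a\colon R_A\to A$ to $b\colon R_B\to B$ is an arrow $f\colon A\to B$ with $af\le b$.
- Two morphisms $f,g\colon a\to b$ are equal, written $f\equiv g$, if $f-g\le b$.

Identities, composition and addition are those of $\mathbf P$. They respect $\equiv$ by the properties of $\le$ just listed. Block diagonal arrows give finite direct sums, so $\mathcal A(\mathbf P)$ is additive.

Let $b\colon R_B\to B$ and $f\colon A\to B$ be any arrows. Their **join** is

$$b\vee f=\begin{pmatrix}b\\ f\end{pmatrix}\colon R_B\oplus A\to B .$$

An arrow out of a direct sum is a column, and an arrow into one is a row. This gives two rules:

$$(b\vee f)\,t\le d\iff bt\le d\ \text{ and }\ ft\le d, \tag{1}$$

$$t\le b\vee f\iff t-uf\le b\ \text{ for some arrow }u. \tag{2}$$

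If $(p\;\;q)\colon K\to R_B\oplus A$ is a weak kernel of $b\vee f$, we define the **colon** $b:f$ to be the arrow $q\colon K\to A$. It satisfies the third rule:

$$x\le (b:f)\iff xf\le b. \tag{3}$$

Indeed, $qf=-pb$ gives "$\Rightarrow$". Conversely, if $xf=\lambda b$, then $(-\lambda\;\;x)(b\vee f)=0$. Hence $(-\lambda\;\;x)=v\,(p\;\;q)$ for some $v$, and $x=vq$.

## 3. The proof

Two composable morphisms form a *short exact sequence* if the first is a kernel of the second and the second is a cokernel of the first.

**Lemma 2** (the colon sequence). *Suppose $\mathbf P$ has weak kernels. For any arrows $b$ and $f$ with the same target,*

$$(b:f)\xrightarrow{\ f\ }b\xrightarrow{\ 1\ }b\vee f$$

*is a short exact sequence in $\mathcal A(\mathbf P)$.*

*Proof.* Both maps are morphisms, since $(b:f)f\le b$ and $b\le b\vee f$. Their composite is zero, since $f\le b\vee f$. Let $d$ be any object.

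*Cokernel.* By (1), the morphisms $t\colon b\vee f\to d$ are exactly the morphisms $t\colon b\to d$ with $ft\equiv0$. Equality means the same on both sides, because it depends only on $d$. This is the universal property.

*Kernel.* The first map is monic, since $uf\le b$ implies $u\le(b:f)$ by (3). Suppose that $t\colon d\to b$ becomes zero in $b\vee f$. By (2), there is an arrow $u$ with $t-uf\le b$. Then

$$duf=dt-d(t-uf)\le b,$$

so $du\le(b:f)$ by (3). Thus $u$ is a morphism $d\to(b:f)$ with $uf\equiv t$. ∎

**Proof of Theorem 1.**

*Weak kernels imply abelian.* Let $f\colon a\to b$ be a morphism, and put $i=b:f$. Since $af\le b$, rule (3) gives $a\le i$. Hence $a\vee i\le i\le a\vee i$, so the identity arrow is an isomorphism $a\vee i\cong i$.

Apply Lemma 2 to the pairs $(a,i)$ and $(b,f)$. We get short exact sequences

$$(a:i)\xrightarrow{\ i\ }a\xrightarrow{\ e\ }i
\qquad\text{and}\qquad
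i\xrightarrow{\ m\ }b\xrightarrow{\ 1\ }b\vee f,$$

where $e$ is the arrow $1$ and $m$ is the arrow $f$. In particular $f=em$.

Since $m$ is monic, the kernel of $e$ is a kernel of $f$. Since $e$ is epic, the cokernel of $m$ is a cokernel of $f$. So $f$ has a kernel and a cokernel, and

$$e=\operatorname{coker}(\ker f),\qquad m=\ker(\operatorname{coker}f).$$

If $f$ is monic, then $e$ is a cokernel of a zero morphism and hence invertible. Therefore $f=em$ is a kernel of its cokernel. Dually, if $f$ is epic, then $m$ is invertible and $f$ is a cokernel of its kernel. Thus $\mathcal A(\mathbf P)$ is abelian.

*Abelian implies weak kernels.* This is the usual argument, as in [7]. Write $0_A$ for the object $0\to A$. Every arrow $T\to A$ is a morphism $0_T\to0_A$, and for morphisms into $0_A$ the relation $\equiv$ is equality of arrows.

Given an arrow $f\colon A\to B$, let $k\colon d\to0_A$ be a kernel of $f\colon0_A\to0_B$. Then $kf=0$ in $\mathbf P$, and every arrow $x\colon T\to A$ with $xf=0$ factors as $x=vk$. So the arrow $k$ is a weak kernel of $f$.

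*Part 2.* For morphisms into $b$, deciding $f\equiv g$ means deciding $f-g\le b$. Conversely, any arrow $x\colon T\to B$ is a morphism $0_T\to b$, and $x\le b$ means $x\equiv0$. So equality in $\mathcal A(\mathbf P)$ is decidable exactly when $\mathbf P$ has decidable lifts. Now apply part 1. ∎

## 4. The algorithms

Every step above builds its witnesses from those given, without excluded middle or a choice of representatives. So the proof already supplies the algorithms required in [7]. We record them for implementers; nothing further has to be proved.

Let $f\colon a\to b$ be a morphism, and put $i=b:f$ and $k=a:i$. The kernel of $f$ is $i\colon k\to a$, and its cokernel is $1\colon b\to b\vee f$. The proof of (3) provides operations $\ell$ and $\ell'$ with

$$xf=\lambda b\ \Longrightarrow\ x=\ell(x,\lambda)\,i,
\qquad\quad
yi=\lambda a\ \Longrightarrow\ y=\ell'(y,\lambda)\,k .$$

In the table, $t$ is the test morphism. The last column is the witness that the output is a morphism.

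| Operation | Input equations | Output | Witness |
|---|---|---|---|
| cokernel colift | $bt=\tau d,\ \ ft=\sigma d$ | $t\colon b\vee f\to d$ | $\binom{\tau}{\sigma}$ |
| kernel lift | $dt=\tau a,\ \ tf=\sigma b$ | $u=\ell(t,\sigma)\colon d\to k$ | $\ell'(du,\tau)$ |
| lift along monic $f$ | $i=\nu a,\ \ dt=\tau b,\ \ t=\sigma b+uf$ | $u\colon d\to a$ | $\ell(du,\tau-d\sigma)\,\nu$ |
| colift along epic $f$ | $1=\sigma b+uf,\ \ it=\nu d$ | $ut\colon b\to d$ | $\ell(bu,1-b\sigma)\,\nu$ |

Up to notation, these are Constructions 3.6, 3.10, 3.13 and 3.14 of [7]. The shorter proof therefore loses no algorithmic content. The last three rows all come from the kernel half of Lemma 2.

## 5. Comparison with the earlier proofs

**The functor proof** is the shortest on the page, but it presupposes two things. One is that additive functors form an abelian category. The other is the equivalence of $\mathcal A(\mathbf P)$ with finitely presented functors, which needs Yoneda's lemma, projectivity of representables and comparison of presentations. After that, it must still verify a presentation of the cokernel and, using two weak kernels, one of the kernel. Our entire argument corresponds to that last step alone.

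**Freyd's elementary proof** is the closest to ours, and the two halves of Lemma 2 play the roles of his Lemmas 3.2.1 and 3.2.2. Here the halves concern the same pair of morphisms, each the kernel or cokernel of the other. A second application of the lemma therefore produces the kernel of $f$ and identifies its cokernel. This removes the recognition theorem. Morphisms are also handled as single arrows rather than commutative squares.

**Posur's proof** has four constructions, each with its own correctness proof, and two lemmas. It builds six arrows into weak pullbacks. We have one lemma, and we use the nontrivial direction of (3) three times.

The argument also uses less structure. Lemma 2 and its double application need only rules (1)–(3), not direct sums or weak pullbacks. For example, regard the ring $\mathbb Z$ as a category with one object. It has no direct sums, and the pair $(0,0)$ has no weak pullback. Yet (1)–(3) hold with $b\vee f=\gcd(b,f)$ and with $b:f$ a generator of the colon ideal. The same argument then gives kernels, cokernels and the isomorphism theorem in the category of cyclic groups.

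## 6. Supplement: weak kernels do not give decidable lifts

The extra hypothesis in part 2 of Theorem 1 is not automatic. Posur [7, §5, Theorem 5.9] constructs an additive category with decidable equality and kernels whose lifting problem is undecidable. His construction uses the word problem, Mihailova's subgroup and a path algebra with infinitely many adjoined operator spaces. The following example needs only linear algebra, and its category is even abelian.

The ring is of a classical type, often called Björk's example. Coding undecidable sets into explicit fields goes back to van der Waerden and to Fröhlich and Shepherdson [4].

For a ring $S$, let $\mathrm{Rows}_S$ be the category of the modules $S^{1\times n}$, with matrices acting on the right.

**Proposition 3.** *There is a ring $S$ with decidable equality such that $\mathrm{Rows}_S$ has weak kernels and decidable lifts, but no Turing machine decides whether an equation $rX=s$ is solvable in $S$. The category $\mathbf C=\mathcal A(\mathrm{Rows}_S)^{\mathrm{op}}$ is abelian with decidable equality, and its lifting problem is undecidable.*

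*Proof.* Let $h\colon\mathbb N\to\mathbb N$ be a computable injection whose image is the halting set. The field $F=\mathbb Q(z_0,z_1,\dots)$ has computable operations and decidable equality. Let $\varphi$ be its endomorphism $z_n\mapsto z_{h(n)}$. Define

$$S=F\oplus F\varepsilon,\qquad \varepsilon^2=0,\qquad \varepsilon\alpha=\varphi(\alpha)\varepsilon\quad(\alpha\in F).$$

Equivalently, $S$ is the ring of matrices $\begin{pmatrix}\alpha&\beta\\0&\varphi(\alpha)\end{pmatrix}$ over $F$. Its equality is decidable.

For a matrix $M$ over $S$, the map $x\mapsto xM$ on rows is a linear map of finite-dimensional left $F$-vector spaces with explicit bases. So Gaussian elimination decides and solves $XM=N$, row by row. It also gives an $F$-basis of $\{x\mid xM=0\}$, and the matrix with these rows is a weak kernel of $M$.

On the other hand, $\varepsilon(\alpha+\beta\varepsilon)=\varphi(\alpha)\varepsilon$. Hence $\varepsilon X=z_n\varepsilon$ is solvable if and only if

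$$z_n\in\varphi(F)=\mathbb Q(z_{h(0)},z_{h(1)},\dots).$$

By algebraic independence, this holds exactly when $n$ lies in the halting set.

By Theorem 1, $\mathcal A(\mathrm{Rows}_S)$ is abelian with decidable equality, and hence so is its opposite $\mathbf C$. The functor $A\mapsto0_A$ is fully faithful, so the equations $\varepsilon X=z_n\varepsilon$ are lifting problems in $\mathbf C$. ∎

Applying Theorem 1 once more, $\mathcal A(\mathbf C)$ is abelian with undecidable equality of morphisms.
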